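# Third-Order and Constant Terms in Lossy Compression of Gaussian Sources with Memory

Claude

*Autonomous unpublished manuscript*

**Abstract**—We study fixed-length lossy compression of sources with independent, non-identical components, a class that includes Gaussian sources with memory. Taşçı and Kostina showed that the logarithm of the minimum code size at distortion $d$ and excess-distortion probability $\epsilon$ is $n\mathbb R_n(d)+\sqrt{n\mathbb V_n(d)}\,Q^{-1}(\epsilon)+O(\log n)$. Under their assumptions, we prove that the remainder lies between $-\frac12\log n+O(1)$ and $\frac12\log n+O(1)$, and that both ends occur. It equals the upper end for bounded distortion measures and for Gaussian sources. For Gaussian sources we prove that no code beats the random-coding bound by more than a factor $1+o(1)$, and we determine the remainder to within $o(1)$ from the spectrum. The converse rests on a geometric theorem: in high dimension, small spherical caps of comparable radii and total measure $\mu$ cover at most a fraction $1-e^{-\mu}+o(1)$ of the sphere.

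## I. Introduction

Let $M^\star$ be the size of the smallest length-$n$ codebook that exceeds distortion $d$ with probability at most $\epsilon$. Shannon [1] found the leading term of $\log M^\star$. The second term was found for i.i.d. sources by Ingber and Kochman [2] and Kostina and Verdú [3], and for Gauss–Markov sources by Tian and Kostina [4]. Taşçı and Kostina [5] treated independent, non-identical components, and hence Gaussian sources with memory. Write

$$\log M^\star=n\mathbb R_n(d)+\sqrt{n\mathbb V_n(d)}\,Q^{-1}(\epsilon)+\Delta_n. \tag{1}$$

They proved $-\frac12\log n+O(1)\le\Delta_n\le C\log n+\log\log n+O(1)$, with a source-dependent $C>\frac12$.

Sharper results are available for i.i.d. sources. Tan [6] proved $\Delta_n=\frac12\log n+O(1)$ for finite alphabets. He notes that Mahmood's bounds [7] give the same for the i.i.d. Gaussian source. Fan [8] obtained logarithmic terms for variable-length codes. These results leave a bounded term undetermined. The converses add up the probabilities of distortion balls as if the balls were disjoint, whereas a random code pays for their overlaps.

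We first find the exact range of $\Delta_n$ under the assumptions of [5], and show that $\Delta_n=\frac12\log n+O(1)$ in two broad cases. We then show that, for Gaussian sources, every code pays for the same overlaps as a random code. This determines $\Delta_n$ to within $o(1)$, which to our knowledge is new even without memory.

The proof of the third-order term follows the plan of [6]. It uses a two-dimensional concentration bound in the converse (see also [8]) and a nonlinear Berry–Esseen bound in the achievability part. Our contribution there is to dispense with types and finite alphabets.

The main new tool is a bound on partial coverings of the sphere, a problem that goes back to Erdős, Few and Rogers [9]. Hoehner and Kur [10] showed that $N$ caps of measure $1/N$ in dimension $m$ cover at most $1-e^{-1}+o(1)$, provided that the caps come in antipodal pairs, $N\to\infty$ and $\log N=o(\sqrt m)$. They asked whether the symmetry and the growth restriction can be removed. We remove both, by moving a random point slightly and applying a one-sided form of Šidák's inequality [11] to the displacement. The idea that invariance under small perturbations forces Poisson statistics comes from particle systems [12], [13].

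Section II gives definitions and Section III the results. Sections IV and V prove the converse and achievability parts.

Logarithms are natural. We write $\varphi,\Phi$ for the standard normal density and distribution function, $N,N_i$ for independent standard normal variables, and $\gamma$ for Euler's constant. We fix $\epsilon\in(0,1)$ and set $z=Q^{-1}(\epsilon)$, where $Q=1-\Phi$. Positive constants $c,C$ do not depend on $n$ and may change from line to line.

## II. Problem Setup

### A. Operational Definitions

The source $X=(X_1,\dots,X_n)$ has independent components. The total distortion is $\rho(x,y)=\sum_i\mathsf d_i(x_i,y_i)$, with $0\le\mathsf d_i<\infty$. The component laws, the $\mathsf d_i$ and $d$ may depend on $n$. Let $M^\star$ be the least $M$ for which some $y^1,\dots,y^M$ satisfy $\mathbb P[\min_j\rho(X,y^j)>nd]\le\epsilon$.

With $\mathcal B(x)=\{y:\rho(x,y)\le nd\}$, drawing codewords independently from a law $q$ gives [3, Cor. 11]

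$$M^\star\le M_{\rm rc}\triangleq\min\{M:\ \mathbb E\,e^{-Mq(\mathcal B(X))}\le\epsilon\text{ for some }q\}. \tag{2}$$

### B. Informational Definitions

Let $\mathbb R_n=\mathbb R_n(d)$ be the minimum of $\frac1nI(X;Y)$ subject to $\mathbb E\rho(X,Y)\le nd$. As in [5], we assume a unique minimizer $Y^*$, whose law is a product $q^*=\prod_iq_i^*$, and we put $\lambda=-\mathbb R_n'(d)$. Define

$$J_i(x,t)=-\log\int e^{-t\mathsf d_i(x,y)}q_i^*(dy),\qquad \jmath(x)=\sum_iJ_i(x_i,\lambda)-\lambda nd,$$

and $\mathbb V_n=\frac1n\operatorname{Var}\jmath(X)$. Let $\bar{\mathsf d}_{i,j}(x,t)$ be the $j$th moment of $\mathsf d_i(x,\cdot)$ under the tilted law proportional to $e^{-t\mathsf d_i(x,y)}q_i^*(dy)$. It is nonincreasing in $t$.

We use the following optimality conditions [14], [3]. The optimal test channel is the tilted law at $t=\lambda$. Its mean total distortion is $nd$, and $\mathbb E\jmath(X)=n\mathbb R_n$. For every $y$,

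$$c_y\triangleq\mathbb E\,e^{\jmath(X)+\lambda(nd-\rho(X,y))}\le1.$$

Reweighting the source law by this integrand and normalizing gives a product law $\pi_y$, with expectation $\mathbb E_y$. Thus, for bounded $f\ge0$,

$$\mathbb Ef(X)=c_y\,\mathbb E_y\big[f(X)e^{-\jmath(X)-\lambda(nd-\rho(X,y))}\big]. \tag{3}$$

### C. Gaussian Sources

Consider a centered Gaussian vector under squared error, with covariance eigenvalues $\sigma_{n,i}^2$. The water level $\theta_n$ solves $\sum_i\min(\theta_n,\sigma_{n,i}^2)=nd$. Put $s_i=\sigma_{n,i}^2/\theta_n$ and

$$w(s)=\min(1,s),\qquad b(s)=1/s,\qquad r(s)=1-1/s,$$

and write $w_i=w(s_i)$, and so on. The active set is $\mathcal A=\{i:s_i>1\}$, its size is $k$, and its complement is $\mathcal I$.

After rotation and scaling we may take $X_i\sim\mathcal N(0,s_i)$ and $\lambda=\frac12$. Then $n\mathbb R_n=\frac12\sum_{\mathcal A}\log s_i$, $n\mathbb V_n=\frac12\sum_iw_i^2$, and

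$$\jmath(x)=n\mathbb R_n+\tfrac12\sum_{\mathcal A}(x_i^2/s_i-1)+\tfrac12\sum_{\mathcal I}(x_i^2-s_i).$$

The optimal test channel is $Y_i^*=r_iX_i+\sqrt{r_i}N_i$ on $\mathcal A$ and $Y_i^*=0$ on $\mathcal I$. Under $\pi_y$,

$$X_i\sim\mathcal N(y_i,1)\text{ on }\mathcal A,\quad X_i\sim\mathcal N(s_iy_i,s_i)\text{ on }\mathcal I,\quad c_y=e^{-\frac12\sum_{\mathcal I}(1-s_i)y_i^2}. \tag{4}$$

## III. Main Results

We assume that there are constants $c_0,K_0>0$ such that, for all large $n$:

- (i) $\mathbb V_n\ge c_0$;
- (ii) $\sum_i\mathbb E|J_i(X_i,\lambda)-\mathbb EJ_i(X_i,\lambda)|^3\le K_0n$;
- (iii) $c_0\le\lambda\le K_0$ and $\sum_i\mathbb E\,\bar{\mathsf d}_{i,6}(X_i,\lambda-c_0)\le K_0n$;
- (iv) $\sum_i\mathbb E\operatorname{Var}[\mathsf d_i(X_i,Y_i^*)\mid X_i]\ge c_0n$.

These are the assumptions of [5, Thm. 1]. There, (iv) is written as a curvature bound, and $\lambda\le K_0$ is deduced from the standing restriction $d>d_{\min}$, which also keeps $\mathbb R_n$ bounded.

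For Gaussian sources we need only the following condition.

- (G) For some $c_1>0$ and all large $n$, at least $c_1n$ of the $s_i$ lie in $[1+c_1,1/c_1]$.

In the scaling of Section II-C, the sum in (iv) is $2\sum_{\mathcal A}(1-s_i^{-2})$. Hence (iii), (iv) and boundedness of $\mathbb R_n$ imply (G). Conversely, (G) implies (i)–(iv) in that scaling. For (iii), note that under the tilt $t=\frac14$ each $X_i-Y_i$ is centered Gaussian with variance at most $3$.

**Theorem 1 (Third-order term).**

(a) Under (i)–(iv), $-\frac12\log n+O(1)\le\Delta_n\le\frac12\log n+O(1)$.

(b) If (i)–(iv) hold and the $\mathsf d_i$ are uniformly bounded, or if the source is Gaussian and satisfies (G), then $\Delta_n=\frac12\log n+O(1)$.

(c) There is an i.i.d. source satisfying (i)–(iv) for which $\Delta_n=-\frac12\log n+O(1)$.

The lower bound in (a) is from [5]. Part (c), proved in Appendix D, shows that (b) needs some hypothesis beyond (i)–(iv).

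### A. Gaussian Sources with Memory

**Theorem 2 (Optimality of random coding).** For every Gaussian source satisfying (G), $M^\star/M_{\rm rc}\to1$.

To evaluate $M_{\rm rc}$, suppose that the empirical law of the $s_i$ converges weakly to a probability law $\nu$ on $[0,\infty)$ with

$$\nu(\{1\})=0,\qquad \nu((1,\infty))>0. \tag{5}$$

This implies (G). A bar denotes an average over $\nu$ conditioned on $s>1$. Set

$$\alpha=\frac{\nu((1,\infty))}{\int w^2d\nu}\in(0,1],\qquad \beta=\frac{\int w^3d\nu}{\int w^2d\nu}.$$

On the space $\mathcal H$ of functions with $\overline{f^2}<\infty$, define the quadratic forms

$$\mathsf C(f)=\overline{f^2}-(\bar f)^2+(1-\alpha)(\overline{fr})^2,\qquad \mathsf S(f)=\overline{(1-r^2)f^2}-(\overline{fb})^2.$$

Finally, let

$$\tau=\min\Big\{1,\inf_{f\ne0}\frac{\mathsf C(f)}{\mathsf S(f)}\Big\},\qquad \kappa=\begin{cases}(1-\alpha)\bar r^2/\tau,&\alpha<1,\\ \mathsf S(1),&\alpha=1.\end{cases}$$

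Appendix C shows that $0<\kappa<\infty$, and that $\tau=0$ exactly when $\alpha=1$.

**Theorem 3 (Constant term).** Under (5),

$$\Delta_n=\frac12\log(\pi k\kappa)+\frac\tau2+\frac{1-2\alpha}{2\alpha}z^2+\frac\beta3(z^2-1)-\gamma+o(1).$$

For a stationary process with spectral density $S$, Szegő's theorem gives $\theta_n\to\theta$ and identifies $\nu$ as the law of $S(\omega)/\theta$, with $\omega$ uniform on $[-\pi,\pi]$. So Theorems 1(b) and 2 apply at every positive $d$ below the variance. Theorem 3 applies unless $S$ equals $\theta$ on a set of positive measure.

### B. Gaussian Autoregressive Sources

**Corollary 1.** Let $X_i=-\sum_{j\ge1}a_jX_{i-j}+\sigma N_i$, with $X_i=0$ for $i\le0$ and $\sum_jj|a_j|<\infty$. Put $S(\omega)=\sigma^2/|1+\sum_ja_je^{-\mathrm ij\omega}|^2$, and let $\mathbb R,\mathbb V$ be the limits of $\mathbb R_n,\mathbb V_n$. For $0<d<\frac1{2\pi}\int S$,

$$\log M^\star=n\mathbb R+\sqrt{n\mathbb V}\,z+\tfrac12\log n+O(1).$$

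If $d<\min S$, then, with $b=d/S(\omega)$ and $\kappa=2\bar b-(\bar b)^2-\overline{b^2}$,

$$\log M^\star=\frac n2\log\frac{\sigma^2}d+\sqrt{\frac n2}\,z+\frac12\log(\pi n\kappa)-\frac{z^2+2}6-\gamma+o(1).$$

*Proof.* By [5, Lem. 1 and App. B], the $s_i$ have the limiting law of $S(\omega)/\theta$ with $\theta<\sup S$, and $\mathbb R_n,\mathbb V_n$ converge at rate $O(1/n)$. Theorem 1(b) gives the first claim.

The inverse covariance is $A^{\sf T}A/\sigma^2$, where $A$ is a unit lower-triangular Toeplitz matrix with $\|A\|^2\le\sigma^2/\min S$. If $d<\min S$, all components are therefore active, $n\mathbb R_n=\frac n2\log(\sigma^2/d)$, and $\alpha=\beta=1$. Apply Theorem 3. ∎

For the Gauss–Markov source with gain $a$ and $\delta=d/\sigma^2<(1+|a|)^{-2}$, this gives

$$\kappa=2\delta(1+a^2)-2\delta^2(1+3a^2+a^4).$$

The i.i.d. source is the case $a=0$. At low distortion, the memory thus first appears in the constant term.

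### C. Discussion

Theorem 2 rests on the following result. Here $\sigma$ denotes normalized measure on the sphere $\mathbb S^{m-1}$.

**Theorem 4 (Partial coverings).** Fix $L\ge1$, and let $m\to\infty$ and $T\sqrt m\to\infty$. Consider any finite family of caps in $\mathbb S^{m-1}$ whose angular radii have cotangents in $[T,LT]$. If their measures sum to $\mu$, then the uncovered set has measure at least $e^{-\mu}-o(1)$, uniformly over such families.

In particular, $N$ caps of measure $1/N$ cover at most $1-e^{-1}+o(1)$ whenever $m,N\to\infty$. Independent random centers attain this value, which answers the question in [10].

## IV. Converse

Subsections C and D use results of Section V-A, which does not depend on this section.

### A. The Third-Order Term

**Lemma 1.** In both cases of Theorem 1(b), there is a set $\mathcal T_0$ with $\mathbb P[X\notin\mathcal T_0]\le1/n$ such that, for all $y$ and all $|t-n\mathbb R_n|\le n^{0.6}$,

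$$\mathbb P[X\in\mathcal T_0,\ \rho(X,y)\le nd,\ \jmath(X)\ge t]\le Ce^{-t}/n.$$

*Proof.* Apply (3). The region $\jmath-t+\lambda(nd-\rho)>\log n$ contributes at most $e^{-t}/n$. Cover the rest by unit squares in the $(\jmath,\rho)$ plane. They lie within $2n^{0.6}$ of $(n\mathbb R_n,nd)$, and their weights sum to $O(e^{-t})$. It suffices to show that each square, intersected with $\mathcal T_0$, has $\pi_y$-probability $O(1/n)$.

Esseen's inequality [15] bounds the probability of a unit square by $C_\delta\int_{|\theta|\le\delta}|\phi(\theta)|d\theta$, where $\phi$ is the characteristic function. Let $\Sigma$ be the covariance matrix of $(\jmath,\rho)$ under $\pi_y$. For small $\theta$ we have $|\phi(\theta)|\le e^{-c\theta^{\sf T}\Sigma\theta}$, both for bounded summands and for Gaussian quadratic forms (Appendix A). So it is enough that $\Sigma\succeq cnI$.

*Bounded distortion.* Take $\mathcal T_0$ to be the whole space. The $J_i$ are bounded, so each marginal of $\pi_y$ has density between $1/C$ and $C$ with respect to the source marginal. By Hoeffding's inequality, we may assume that the $\pi_y$-mean of $(\jmath,\rho)$ is within $n^{2/3}$ of $(n\mathbb R_n,nd)$.

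First, $\mathbb R_n\ge c$. Indeed, the information density $\imath_i=J_i(X_i,\lambda)-\lambda\mathsf d_i(X_i,Y_i^*)$ is bounded and $\mathbb Ee^{-\imath_i}=1$. Hence

$$\mathbb E\imath_i=\mathbb E[\imath_i+e^{-\imath_i}-1]\ge c\,\mathbb E\imath_i^2,$$

and (iv) applies.

Now put $\imath=\jmath+\lambda(nd-\rho(\cdot,y))$. Then $\mathbb E_y\imath=n\mathbb R_n+O(n^{2/3})$, while $\mathbb E\imath\le\log c_y\le0$. For any $f=\sum_if_i(X_i)$, the density bound gives

$$|\mathbb E_yf-\mathbb Ef|\le\sum_i\mathbb E|f_i-\mathbb E_yf_i|\le C\sqrt{n\operatorname{Var}_yf}.$$

Taking $f=\imath-a\jmath$ yields $\operatorname{Var}_y(\imath-a\jmath)\ge cn$ for $a$ in any fixed bounded interval. For large $|a|$ this variance is at least $ca^2n$, because $\operatorname{Var}_y\jmath\ge cn\mathbb V_n$ and $\operatorname{Var}_y\imath=O(n)$. Thus $\Sigma\succeq cnI$.

*Gaussian source.* Let $\mathcal G$ be the set of indices in (G), and let $\mathcal T_0=\{\sum_{\mathcal G}x_i^2\ge(1+c_1/2)|\mathcal G|\}$. Its complement has exponentially small probability. If $\sum_{\mathcal G}y_i^2<c_1|\mathcal G|/4$, then $\pi_y[\mathcal T_0]$ is exponentially small by (4). Otherwise

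$$\operatorname{Var}_y(\theta_1\jmath+\theta_2\rho)\ge\sum_{\mathcal G}\Big[\theta_1^2b_i^2y_i^2+\tfrac12(\theta_1b_i+2\theta_2)^2\Big]\ge cn|\theta|^2.\qquad∎$$

*Proof of the lower bounds in Theorem 1.* By the Berry–Esseen theorem, there is $t=n\mathbb R_n+\sqrt{n\mathbb V_n}z-O(1)$ with $\mathbb P[\jmath<t]\le1-\epsilon-2/\sqrt n$. The union bound and Lemma 1 give

$$1-\epsilon\le\mathbb P[\jmath<t]+1/n+CM^\star e^{-t}/n,$$

so $M^\star\ge c\sqrt n\,e^t$. In general, (3) bounds the probability in Lemma 1 by $e^{-t}$, with no need for $\mathcal T_0$. This gives $M^\star\ge e^t/\sqrt n$. ∎

### B. Partial Coverings of the Sphere

**Lemma 2.** Let $g$ be a standard Gaussian vector. For finitely many unit vectors $e_j$ and numbers $a_j>0$,

$$\mathbb P[\langle g,e_j\rangle\le a_j\text{ for all }j]\ge\prod_j\Gamma(a_j),\qquad \Gamma(a)\triangleq\inf_u\mathbb E[e^{uN}1\{N\le a\}].$$

Moreover, $-\log\Gamma(a)\sim Q(a)$ as $a\to\infty$.

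Lemma 2 is closely related to the non-symmetric correlation inequalities of [16], [17], and exponentially tilted half-lines also appear in Mulgund's work [18]. We claim no priority for it. Appendix B gives a short direct proof.

*Proof of Theorem 4.* It suffices to treat $\mu\le\mu_0$ for each fixed $\mu_0$. Fix a large $B$ and define $\phi\to0$ by $\sin\phi=B/(T\sqrt m)$. Below, $\varepsilon$ denotes quantities that tend to zero when $m\to\infty$ and then $B\to\infty$.

Let $(Z,\omega)$ be a uniformly random orthonormal pair, and put

$$U=Z\cos\phi+\omega\sin\phi,\qquad \omega'=\omega\cos\phi-Z\sin\phi.$$

Then $(U,\omega')$ is also a uniformly random orthonormal pair. Let cap $j$ have center $e_j$ and cotangent $T_j$, and let $A_j$ be the event that it contains $U$. Let $e_j'$ be the normalized projection of $e_j$ onto $Z^\perp$, and put $V_j=\sqrt{m-1}\langle\omega,e_j'\rangle$. Given $Z$, we have $A_j=\{V_j\ge a_j\}$ for a threshold $a_j=a_j(Z)$. The law of $V_j$ given $Z$ depends only on $m$ and tends to $\mathcal N(0,1)$.

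*Step 1: the law of $V_j$ given $A_j$.* Let $\vartheta$ be the angle between $U$ and $e_j$. The density of $\cot\vartheta$ is proportional to $(1+x^2)^{-m/2}$. Rescaling the integral shows that, for $\delta>0$,

$$\mathbb P[\cot\vartheta>(1+\delta)T_j\mid A_j]\le(1+\delta)\Big(1+\frac{2\delta T^2}{1+T^2}\Big)^{-m/2}\to0.$$

Write $\langle\omega',e_j\rangle=\xi\sin\vartheta$. Then $\xi$ is independent of $U$, and $\sqrt m\,\xi$ is asymptotically standard normal. Since $\omega=U\sin\phi+\omega'\cos\phi$,

$$\langle\omega,e_j\rangle=v\sin\vartheta,\qquad v\triangleq\cot\vartheta\sin\phi+\xi\cos\phi.$$

The component of $e_j$ orthogonal to both $Z$ and $\omega$ has length $\sqrt{1-\xi^2}\sin\vartheta$. Therefore $V_j=\sqrt{m-1}\,v/\sqrt{v^2+1-\xi^2}$. Given $A_j$, it follows that $V_j-BT_j/T$ is asymptotically standard normal, uniformly in $j$. Hence

$$\mathbb P[V_j\notin[B/2,2LB]\mid A_j]\le\varepsilon. \tag{6}$$

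*Step 2: most thresholds are moderate.* Call $j$ good if $a_j\in[B/4,2LB]$. If $a_j>2LB$, then $A_j$ implies $V_j>2LB$. If $a_j<B/4$, then

$$\mathbb P[V_j\ge B/2\mid Z]\le\tfrac12\mathbb P[V_j\ge B/4\mid Z]\le\tfrac12\mathbb P[A_j\mid Z],$$

so $\mathbb P[A_j\mid Z]\le2\,\mathbb P[A_j,V_j<B/2\mid Z]$. By (6), the probability that some $A_j$ occurs with $j$ not good is at most $2\varepsilon\mu$.

*Step 3: the good caps.* Given $Z$, write $\omega=g/|g|$ with $g$ standard Gaussian in $Z^\perp$. With probability $1-o(1)$, $|g|\ge(1-m^{-1/4})\sqrt{m-1}$. On this event, a good $A_j$ implies $\langle g,e_j'\rangle\ge(1-m^{-1/4})a_j$. That half-space has probability $(1+o(1))\mathbb P[A_j\mid Z]$, uniformly over good $j$. Lemma 2 gives

$$\mathbb P[\text{no good }A_j\text{ occurs}\mid Z]\ge\exp\Big(-(1+\varepsilon)\sum_j\mathbb P[A_j\mid Z]\Big)-o(1).$$

By Jensen's inequality, the uncovered measure is at least $e^{-(1+\varepsilon)\mu}-2\varepsilon\mu-o(1)$. Let $B\to\infty$. ∎

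### C. Reduction to Random Coding

*Proof of Theorem 2.* Take an optimal code $y^1,\dots,y^M$ and put $t=\log M-\frac12\log n$. By Theorem 1(b), $t=n\mathbb R_n+\sqrt{n\mathbb V_n}z+O(1)$. Fix $K>0$. We will turn the code into a random-coding distribution.

*Step 1: a nearly white block.* Let $m=\lfloor n^{1/4}\rfloor$. By the pigeonhole principle, there is a set $G$ of $m$ indices whose $s_i$ lie in $[1+c_1,1/c_1]$ and differ by $O(m/n)$. Let $s$ be the least of them. Put $u=(x_i/\sqrt{s_i})_{i\in G}$, $v=(\sqrt{s_i}y_i)_{i\in G}$, and

$$\hat\rho(x,y)=|x_{G^c}-y_{G^c}|^2+s|u|^2-2\langle u,v\rangle+|v|^2/s.$$

When $|u|^2,|v|^2=O(m)$, we have $|\rho-\hat\rho|\le\varepsilon_n$ for some $\varepsilon_n=O(m^2/n)$.

Let $\mathcal F$ be generated by $X_{G^c}$ and $|u|$. Then $\jmath$ is $\mathcal F$-measurable, and $u/|u|$ is uniform and independent of $\mathcal F$. The event $\mathcal U=\{||u|^2/m-1|\le c_1/4\}$ belongs to $\mathcal F$ and has probability at least $1-e^{-cm}$.

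*Step 2: discarding irregular pairs.* Call $(x,y)$ regular if

$$|y_G|^2/m\in[c_1/4,4/c_1]\quad\text{and}\quad\cot\angle(u,v)\in[2T,1/T],$$

where $T$ is a small constant. For every $y$, we claim that $\pi_y[\mathcal U,\ (X,y)\text{ irregular}]\le e^{-cm}$.

Under $\pi_y$, $X_G$ is $y_G$ plus a standard Gaussian vector. On $\mathcal U$, $|X_G|^2/m\in[1+c_1/2,2/c_1]$, which is exponentially unlikely if the norm condition fails. If the norm condition holds, then $\cot\angle(X_G,y_G)$ is within a factor $2$ of $|y_G|/\sqrt m$, except with probability $e^{-cm}$. Since $\cos\angle(u,v)=(1+o(1))\cos\angle(X_G,y_G)$, the claim follows. By (3),

$$\sum_j\mathbb P[\mathcal U,\ \jmath\ge t-K,\ \rho(X,y^j)\le nd+2\varepsilon_n,\ (X,y^j)\text{ irregular}]=o(1/n). \tag{7}$$

*Step 3: applying Theorem 4.* Work on $\mathcal U$. For each codeword that satisfies the norm condition, let $C_j$ be the set of directions $u/|u|$ with $\hat\rho(x,y^j)\le nd+\varepsilon_n$. This is an $\mathcal F$-measurable cap, possibly empty or the whole sphere, and it contains every direction covered by $y^j$.

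Call $C_j$ good if the cotangent of its radius lies in $[T,1/T]$. In any other cap, at least half of the measure consists of irregular directions. This is immediate if the cotangent exceeds $1/T$. If it is below $T$, use $\sigma(\cot\angle\ge2T)\le\frac12\sigma(\cot\angle\ge T)$.

Let $\mu$ be the total measure of the good caps, with $\mu=0$ off $\mathcal U$. Combine (7), Theorem 4, and the bound $\mathbb P[|\jmath-t|\le K]=O(n^{-1/2})$ to get

$$\mathbb P[\text{excess distortion},\ |\jmath-t|\le K]\ge\mathbb E[e^{-\mu}1\{|\jmath-t|\le K\}]-o(n^{-1/2}). \tag{8}$$

*Step 4: a random code.* Define $q_1$ by choosing a codeword uniformly and applying a uniformly random rotation to its vector $v$. For $\hat\rho$, rotating $v$ is equivalent to rotating $u$. Hence

$$\Lambda\triangleq Mq_1(\mathcal B(X))\ge\sum_{j\text{ good}}\sigma\{\hat\rho(\cdot,y^j)\le nd-\varepsilon_n\}\ge(1-O(\varepsilon_n))\mu.$$

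The last step holds because the heights of the caps change by $O(\varepsilon_n/m)$. For heights bounded away from $1$, the logarithm of the measure of a cap has derivative $O(m)$.

By Lemma 1, the code covers a probability of at most $Ce^{-K}/\sqrt n+1/n$ within $\{\jmath>t+K\}$. Together with (8), this gives

$$\mathbb E[e^{-\Lambda}1\{\jmath\ge t-K\}]\le\epsilon+(Ce^{-K}+o(1))/\sqrt n, \tag{9}$$

with $C$ independent of $K$.

*Step 5: removing the slack.* Fix $\delta>0$. Use $\lceil(1+\delta)M\rceil$ codewords drawn from $(q_1+\delta q^*)/(1+\delta)$, and put $\Lambda^*=\delta Mq^*(\mathcal B(X))$. The expectation in (2) is at most $\mathbb Ee^{-\Lambda-\Lambda^*}$.

Let $W$ be as in Lemma 4. Let $\mathcal E$ be the event that $K_1\le\jmath-t\le K_1+1$, $|W|\le K_1$, $X\in\mathcal T_0$, and (15) holds. For a large constant $K_1$, Lemmas 6(c), 5(a) and 1 give

$$\mathbb E[e^{-\Lambda}1_{\mathcal E}]\ge\mathbb P[\mathcal E]-\mathbb E[\Lambda1_{\mathcal E}]\ge c/\sqrt n.$$

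On $\mathcal E$, (15) bounds $\Lambda^*$ below by a positive constant. Thus, for some $c_\delta>0$ independent of $K$,

$$\mathbb Ee^{-\Lambda-\Lambda^*}\le\mathbb E[e^{-\Lambda}1\{\jmath\ge t-K\}]+\mathbb E[e^{-\Lambda^*}1\{\jmath<t-K\}]-c_\delta/\sqrt n.$$

By (9) and Lemma 5(b), the right side is below $\epsilon$ when $K$, and then $n$, is large. Hence $M^\star\le M_{\rm rc}\le\lceil(1+\delta)M^\star\rceil$. ∎

### D. The Constant Term

Assume (5) and put $\ell=\sqrt{k/2}$. For bounded, $\nu$-a.e. continuous $f$, define

$$\xi_n(f)=\frac1{2\ell}\sum_{\mathcal A}f(s_i)\Big(\frac{x_i^2}{s_i}-1\Big),\qquad \eta_n=\frac1{2\ell}\sum_{\mathcal I}(x_i^2-s_i),$$

$$\mathsf T_n(f)=\frac1{2\ell}\sum_{\mathcal A}f(s_i)\Big(\frac{y_i^2}{s_i-1}-1\Big),\qquad D_n=\frac1{2\ell}\sum_{\mathcal A}\big((x_i-y_i)^2-1\big).$$

Then $\jmath=n\mathbb R_n+\ell(\xi_n(1)+\eta_n)$. If $y_{\mathcal I}=0$, then $\frac12(\rho-nd)=\ell(D_n+\eta_n)$.

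Under the law of $(X,Y^*)$, the covariances of these statistics converge to those of the following Gaussian *limit model*. The processes $\xi$ and $\mathsf T$ are standard (isonormal) on $\mathcal H$. The variable $D$ is standard normal and independent of $\mathsf T$. The residual

$$\xi(f)-\mathsf T(rf)-\overline{fb}\,D \tag{10}$$

is independent of $(\mathsf T,D)$ and has variance $\mathsf S(f)$. The variable $\eta\sim\mathcal N(0,(1-\alpha)/\alpha)$ is independent of all the others.

Let $\tilde{\mathbb E}$ denote expectation given $\xi(1)+\eta=z/\sqrt\alpha$. The density of $\xi(1)+\eta$ at this point is $p_0=\sqrt\alpha\,\varphi(z)$. Gaussian conditioning gives

$$\tilde{\mathbb E}\eta^2=1-\alpha+(1-\alpha)^2z^2/\alpha,\qquad \tilde{\mathbb E}\xi(1)^2=1-\alpha+\alpha z^2. \tag{11}$$

Under this conditioning, $\zeta(f)\triangleq\xi(f)+\overline{fb}\,\eta$ has variance $\mathsf C(f)$ and mean $\overline{f\mathsf m}$, where $\mathsf m=(1-(1-\alpha)r)z/\sqrt\alpha$.

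We identify quadratic forms with operators on $\mathcal H$, and write $f\otimes f$ for $g\mapsto\overline{fg}\,f$. The next lemma is proved in Appendix C.

**Lemma 3.** If $\tau<1$, there is a bounded continuous $a$ with $\mathsf Ca=\tau\mathsf Sa$ and $\mathsf S(a)=1$. If $\tau=1$, put $a=0$. Then $\mathsf C'=\mathsf C+(1-\tau)\mathsf Sa\otimes\mathsf Sa$ is invertible, and

$$\mathsf C'\succeq\mathsf S,\qquad \det\mathsf C'=\kappa,\qquad \operatorname{tr}(\mathsf C'^{-1}\mathsf C-I)=\tau-1.$$

Define $t_n$ by $\mathbb P[\jmath>t_n]=\epsilon$. By Lemma 6(c),

$$t_n=n\mathbb R_n+\sqrt{n\mathbb V_n}\,z+\tfrac\beta3(z^2-1)+o(1).$$

Write $\log M=t_n+\log\ell+h-\gamma$ with $h$ fixed. By Theorem 2, it suffices to show that, for large $n$, the inequality in (2) fails for every $q$ if $h<h^*$ and holds for some $q$ if $h>h^*$. Here

$$h^*=\tfrac12\log(2\pi\kappa)+\frac\tau2+\frac{1-2\alpha}{2\alpha}z^2.$$

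For a number $H$ and $\Lambda=\exp(h-\gamma+t_n-\jmath-H)$, we will use the Gumbel integrals

$$\int\big(e^{-\Lambda}-1\{\jmath>t_n\}\big)d\jmath=H-h,\qquad \int\Lambda e^{-\Lambda}d\jmath=1. \tag{12}$$

*Proof of the converse part of Theorem 3.* Let $h<h^*$.

*Step 1: a dual function.* If $\alpha=1$, take $H=h^*$. If $\alpha<1$, let $p_\eta$ be the density of $\eta$, and define a function $H_0$ of $(\eta,\xi(a))$ by

$$e^{H_0}=\frac{p_0\,\bar r}{\sqrt\tau\,p_\eta(\eta)\varphi(\eta)}\,\psi\big(\zeta(a)-\overline{a\mathsf m}\big),\qquad \psi(x)=e^{-(1-\tau)x^2/(2\tau)}.$$

We have $\tilde{\mathbb E}\log\psi=-(1-\tau)/2$, so (11) gives $\tilde{\mathbb E}H_0=h^*$. Take $H=-K+\chi_K(H_0+K)^+$, where $\chi_K$ is a continuous, compactly supported cutoff that equals $1$ on the ball of radius $K$. Then $H$ is bounded, $e^H\le e^{H_0}+e^{-K}$, and $\tilde{\mathbb E}H\to h^*$ as $K\to\infty$.

Let $\mathcal I'=\{i:1-n^{-1/4}<s_i\le1\}$. By (5), $|\mathcal I'|=o(n)$. Let $\eta_n'$ be $\eta_n$ with these indices omitted. Evaluate $H$ at $(\eta_n',\xi_n(a))$ and define $\Lambda$ as above.

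Let $\mathcal T$ be the set on which $\sum_{\mathcal I'}(x_i^2-s_i)$ and $2\ell\,\xi_n(f)$, for $f\in\{1,b,ab,a^2b\}$, are all at most $n^{2/3}$ in absolute value. By Lemma 6(d), $\mathbb P[X\notin\mathcal T]=O(n^{-3})$.

Apply the tangent inequality $e^{-x}\ge e^{-\Lambda}(1+\Lambda-x)$ on $\mathcal T$, and then (3). For every $q$,

$$\mathbb Ee^{-Mq(\mathcal B(X))}\ge\mathbb Ee^{-\Lambda}+\mathbb E\Lambda e^{-\Lambda}-O(n^{-3})-\ell^{-1}\sup_yI_y, \tag{13}$$

where

$$I_y=\ell^2c_y\,\mathbb E_y\big[e^H\Lambda e^{-\Lambda}e^{(\rho-nd)/2}1\{\rho\le nd,\ X\in\mathcal T\}\big].$$

By Lemma 6(b) and (12),

$$\ell(\mathbb Ee^{-\Lambda}-\epsilon)\to p_0(\tilde{\mathbb E}H-h),\qquad \ell\,\mathbb E\Lambda e^{-\Lambda}\to p_0.$$

It therefore suffices to prove

$$\limsup_n\,\sup_yI_y\le p_0+Ce^{-K}, \tag{14}$$

since the right side of (13) then exceeds $\epsilon$ for large $K$ and $n$.

*Step 2: the relevant codewords.* Take any sequence of codewords $y$. We may assume that $c_y\ge n^{-2}$ and $\pi_y[\mathcal T]\ge n^{-2}$, since otherwise $I_y=O(1/n)$.

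By (4), the first condition gives $\sum_{\mathcal I}(1-s_i)y_i^2\le4\log n$. Hence $\sum_{\mathcal I\setminus\mathcal I'}y_i^2=o(\sqrt n)$.

By Lemma 6(d), the second condition bounds the $\pi_y$-mean of each sum defining $\mathcal T$ by $n^{2/3}$ plus $n^{0.1}$ standard deviations. The variances are $O(n+\sum_{\mathcal A}b_iy_i^2+\sum_{\mathcal I'}y_i^2)$. The sum over $\mathcal I'$ and the sum with $f=1$ first show that these variances are $O(n)$. We then obtain

$$\sum_{\mathcal I'}y_i^2=O(n^{2/3}),\qquad \sum_{\mathcal A}f(s_i)(b_iy_i^2-r_i)=O(n^{2/3})$$

for the four listed functions $f$.

Under $\pi_y$, the statistics $\eta_n'$, $D_n$ and $\zeta_n'(f)=\xi_n(f)-\overline{fb}D_n$, for $f\in\{1,a\}$, consequently have the following limits. The variables $\eta$ and $D$ are centered and independent, with the same laws as before. The process $\zeta'$ is independent of them, with covariance $\mathsf S$ and an arbitrary mean. After division by $\ell$ and up to deterministic shifts, $(\jmath,\rho/2)$ becomes

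$$U=\big(\zeta'(1)+\bar bD+\eta,\ D+\eta\big).$$

The second coordinate needs no shift, because $\mathbb E_y\rho-nd=O(\log n)$. The vector $U$ is nondegenerate, since $\mathsf S(1)>0$.

*Step 3: proof of (14).* Pass to a subsequence along which the normalized means converge or diverge. Drop $c_y$ and the indicator of $\mathcal T$ from $I_y$, and apply Lemma 6(b) and (12).

If the normalized mean of $\jmath-t_n$ diverges, the limit is $0$. If instead the mean of $\xi_n(a)$ diverges and $\alpha<1$, the limit is at most $Ce^{-K}$, because $H=-K$ outside a compact set. Otherwise the limit is $p_U(v,0)\,\mathbb E[e^H\mid U=(v,0)]$ for some $v$.

If $\alpha=1$, this is at most $e^{h^*}/(2\pi\sqrt\kappa)=p_0$. If $\alpha<1$, condition on $\zeta'$. The map $(D,\eta)\mapsto U$ has Jacobian $\bar r$. The equation $U=(v,0)$ forces $D=-\eta$, so that $\zeta(a)=\zeta'(a)$. The factors $p_\eta(\eta)\varphi(\eta)/\bar r$ therefore cancel against those in $e^{H_0}$, and the limit is at most

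$$\frac{p_0}{\sqrt\tau}\,\mathbb E\psi\big(\zeta'(a)-\overline{a\mathsf m}\big)+Ce^{-K}\le\frac{p_0}{\sqrt\tau}\,\mathbb E\psi(N)+Ce^{-K}=p_0+Ce^{-K}.$$

Here we used that a shift can only decrease $\mathbb E\psi(N)$. ∎

## V. Achievability

### A. The Third-Order Term

**Lemma 4 (Lossy AEP).** Assume (iii) and (iv), and put $W(x)=n^{-1/2}\big(\sum_i\bar{\mathsf d}_{i,1}(x_i,\lambda)-nd\big)$. Outside a set of probability $O(1/n)$,

$$q^*(\mathcal B(x))\ge c\,n^{-1/2}e^{-\jmath(x)-CW(x)^2}. \tag{15}$$

*Proof.* We use the tilting argument of [3], [5], but keep the quadratic term. Let $\Psi(t)=\sum_iJ_i(x_i,t)-tnd$. Then $\Psi(\lambda)=\jmath(x)$ and $\Psi'(\lambda)=\sqrt nW$. Also, $-\Psi''(t)$ is the variance of $\rho$ under the tilt $t$. For $t\ge\lambda-c_0$, the sum of the third absolute central moments under that tilt, and hence $|\Psi'''(t)|$, is at most $8\sum_i\bar{\mathsf d}_{i,3}(x_i,\lambda-c_0)$.

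By (iii), (iv) and Chebyshev's inequality, the following hold outside a set of probability $O(1/n)$, for a small constant $c'$:

$$\sum_i\bar{\mathsf d}_{i,3}(x_i,\lambda-c_0)\le Cn,\qquad -\Psi''(\lambda)\ge c_0n/2,\qquad |W|\le c'\sqrt n.$$

Then $-\Psi''\ge c_0n/4$ on a fixed neighborhood of $\lambda$. If $c'$ is small enough, $\Psi$ attains its maximum at a point $\hat t>0$ of that neighborhood, and $\Psi(\hat t)\le\jmath(x)+2W^2/c_0$.

Under the tilt $\hat t$, $\rho$ has mean $nd$ and variance of order $n$. The Berry–Esseen theorem gives $\mathbb P_{\hat t}[nd-L<\rho\le nd]\ge n^{-1/2}$ for a large constant $L$. Hence

$$q^*(\mathcal B(x))=e^{-\Psi(\hat t)}\,\mathbb E_{\hat t}\big[e^{\hat t(\rho-nd)}1\{\rho\le nd\}\big]\ge e^{-\Psi(\hat t)-\hat tL}n^{-1/2}.\qquad∎$$

*Proof of the upper bound in Theorem 1.* Let $X_0$ be the logarithm of an independent standard exponential variable. By Lemma 4,

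$$\mathbb Ee^{-Mq^*(\mathcal B(X))}\le\mathbb P\big[\jmath+CW^2+X_0>\log(cM/\sqrt n)\big]+O(1/n). \tag{16}$$

We use the following bound of Chen and Shao [19, Thm. 2.1]. Let $S=\sum_ig_i(X_i)$ have independent centered terms and unit variance. Let $E$ be any function of the $X_i$, and let $E_i$ be any such function that does not involve $X_i$. Then

$$\sup_x|\mathbb P[S+E\le x]-\Phi(x)|\le C\sum_i\mathbb E|g_i|^3+\mathbb E|SE|+\sum_i\mathbb E|g_i(E-E_i)|.$$

Take $S=(\jmath-n\mathbb R_n)/\sqrt{n\mathbb V_n}$, with $g_0=0$, and $E=(CW^2+X_0)/\sqrt{n\mathbb V_n}$. Write $W=\sum_iW_i$ with centered terms. For $i\ge1$, obtain $E_i$ by replacing $W$ with $W-W_i$.

By (iii), $\sum_i\mathbb EW_i^2$, $\sum_i\mathbb EW_i^4$ and $\mathbb EW^4$ are bounded. The first two terms of the bound are thus $O(n^{-1/2})$, by (i), (ii) and the Cauchy–Schwarz inequality. Since $W-W_i$ is independent of $X_i$, the third is at most

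$$\frac C{\sqrt n}\Big[\|W\|_2\Big(\sum_i\mathbb EW_i^2\Big)^{1/2}+\Big(\sum_i\mathbb EW_i^4\Big)^{1/2}\Big]=O(n^{-1/2}).$$

So (16) is at most $\epsilon$ for $\log M=n\mathbb R_n+\sqrt{n\mathbb V_n}z+\frac12\log n+C'$, with $C'$ a large constant. ∎

**Lemma 5.** Assume (G), and write $X_i=\sqrt{s_i}N_i$. Let $S$ be a finite vector of statistics $n^{-1/2}\sum_ia_i(N_i^2-1)$ with bounded $a_i$; for example, $W$ is such a statistic. Then, uniformly in $t$:

(a) $\mathbb P[|S|\ge x,\ t\le\jmath\le t+1]\le Ce^{-cx}/\sqrt n$ for all $x\ge0$.

(b) For each $\delta>0$,

$$\lim_{K\to\infty}\limsup_n\sqrt n\,\mathbb E\Big[e^{-\delta\sqrt ne^tq^*(\mathcal B(X))}1\{\jmath\le t,\ \max(t-\jmath,|S|)\ge K\}\Big]=0.$$

*Proof.* For a coordinate $S'$ of $S$, we have $\mathbb Ee^{\pm S'}=O(1)$. Tilting by $e^{\pm S'}$ multiplies the variances of the $N_i$ by $1+O(n^{-1/2})$. Lemma 6(a), applied under the tilted law, gives (a).

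For (b), discard the exceptional set of Lemma 4 and consider the strip $j\le t-\jmath<j+1$. By (15), the integrand there is at most $\exp(-c\delta e^{j/2})$ unless $CW^2>j/2$. By (a), the strip contributes at most $C(\exp(-c\delta e^{j/2})+e^{-c\sqrt j})/\sqrt n$, which is summable in $j$. If $j+1\le K$, it also contributes at most $Ce^{-cK}/\sqrt n$. Dominated convergence completes the proof. ∎

### B. The Constant Term

*Proof of the achievability part of Theorem 3.* Let $h>h^*$. We reweight $q^*$ by a function of finitely many statistics $\mathsf T_n(f)$.

*Step 1: the weight in the limit model.* The operator $\mathsf K=\mathsf C'-\mathsf S-r^2$ has finite rank, and its range consists of bounded continuous functions. By Lemma 3, $r^2+\mathsf K\succeq0$.

Let $\Pi$ be multiplication by $1\{r\ge\delta\}$, where $\delta$ is not an atom of the law of $r$. Put $\mathsf K_\delta=(1-\delta)\Pi\mathsf K\Pi$ and $\mathsf m_\delta=\Pi\mathsf m$. Then $r^2+\mathsf K_\delta\succeq\delta r^2$. Consequently, the Gaussian law for $\mathsf T$ with mean $\mathsf m_\delta/r$ and covariance $I+r^{-1}\mathsf K_\delta r^{-1}$ has a continuous density $g$ with respect to the standard law. This density depends on finitely many $\mathsf T(f_j)$, with $f_j$ bounded and a.e. continuous.

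Define

$$F_g(\xi,\eta)=p_{D|\xi}(-\eta)\,\mathbb E[g\mid\xi,\ D=-\eta].$$

After reweighting by $g$, (10) shows that, given $D$, the process $\xi$ has mean $\mathsf m_\delta+Db$ and covariance

$$\mathsf C_\delta=\mathsf S+r^2+\mathsf K_\delta=I-b\otimes b+\mathsf K_\delta.$$

As $\delta\to0$, $\mathsf C_\delta\to\mathsf C'$ in trace norm and $\mathsf m_\delta\to\mathsf m$. By Bayes' rule,

$$F_g=\varphi(\eta)\,\frac{d\mathcal N(\mathsf m_\delta-\eta b,\mathsf C_\delta)}{d\mathcal N(0,I)}(\xi).$$

This depends on $\xi$ only through the finite-dimensional span $\mathcal L$ of $1$, $r$ and the $rf_j$. Computing on $\mathcal L$,

$$\begin{aligned}2\tilde{\mathbb E}[-\log F_g]={}&\log2\pi+\tilde{\mathbb E}\eta^2+\log\det\mathsf C_\delta+\operatorname{tr}(\mathsf C_\delta^{-1}\mathsf C-I)\\&+\langle\mathsf m-\mathsf m_\delta,\mathsf C_\delta^{-1}(\mathsf m-\mathsf m_\delta)\rangle+1-\tilde{\mathbb E}\xi(1)^2.\end{aligned}$$

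By Lemma 3 and (11), this tends to $2h^*$ as $\delta\to0$. Fix $\delta$ so that $\tilde{\mathbb E}[-\log F_g]<h$.

Now replace $g$ by $\delta'+(1-\delta')\min(g,L)$. By monotone convergence, the strict inequality persists for small $\delta'$ and large $L$. The new $g$ is bounded and continuous, with $g\ge\delta'$ and $\mathbb Eg\le1$.

*Step 2: the code.* Let $q=g(\mathsf T_n)q^*/Z_n$, where the normalizing constant satisfies $Z_n\to\mathbb Eg\le1$. Changing measure to the optimal test channel gives

$$q(\mathcal B(x))=Z_n^{-1}e^{-\jmath(x)}\,\mathbb E\big[g(\mathsf T_n)e^{(\rho-nd)/2}1\{\rho\le nd\}\mid X=x\big].$$

Given $X=x$, write $u_i=x_i/\sqrt{s_i}$. On $\mathcal A$,

$$x_i-Y_i^*=\sqrt{b_i}u_i-\sqrt{r_i}N_i,\qquad Y_i^*/\sqrt{s_i-1}=\sqrt{r_i}u_i+\sqrt{b_i}N_i.$$

So $D_n$ and $\mathsf T_n(f_j)$ have conditional means $\xi_n(b)$ and $\xi_n(rf_j)$, as in the limit model. Their conditional covariances are averages of affine functions of the $u_i^2$, with bounded coefficients. By Lemma 6(d), these converge to the conditional covariances of the limit model, uniformly on a set $\mathcal T$ of probability $1-O(n^{-3})$. We include in $\mathcal T$ the condition $\sum_{\mathcal A}u_i^2\le2k$. The limiting conditional variance of $D$ is $1-\overline{b^2}>0$.

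Let $S_n$ list $\eta_n$ and the values of $\xi_n$ on a basis of $\mathcal L$. Lemma 6(b), applied along subsequences, gives

$$\ell\,e^{\jmath(x)}q(\mathcal B(x))\ge(1-o(1))F_g(S_n(x)),$$

uniformly over $x\in\mathcal T$ with $S_n(x)$ in a compact set.

Put $H=-\log F_g$, and choose $h'$ with $\tilde{\mathbb E}H<h'<h$. Split $\mathbb E[e^{-Mq(\mathcal B(X))}-1\{\jmath>t_n\}]$ using the cutoff $\chi_K(S_n)$. For the part weighted by $\chi_K$, use the last display, Lemma 6(b) and (12), with $h'$ absorbing the factor $1-o(1)$. For the other part, use $q\ge\delta'q^*/2$ and Lemma 5(b). This gives

$$\limsup_n\ell\big(\mathbb Ee^{-Mq(\mathcal B(X))}-\epsilon\big)\le p_0\,\tilde{\mathbb E}[\chi_K(H-h')]+\varepsilon(K),$$

where $\varepsilon(K)\to0$ as $K\to\infty$. The right side is negative for large $K$. ∎

## VI. Conclusion

Under the assumptions of [5], the coefficient of $\log n$ lies in $[-\frac12,\frac12]$, and this interval cannot be shortened. For Gaussian sources with memory the coefficient is $\frac12$, random coding is optimal to within $o(1)$ nats, and the constant term is given by Theorem 3.

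Three cases remain. We do not treat vanishing dispersion, which [6] covers for finite-alphabet i.i.d. sources. If $\nu$ has an atom at the water level, Theorem 2 still holds, but we have no closed form for the constant. Finally, we do not know whether Theorem 2 extends to discrete sources, which would require an analogue of Theorem 4 in Hamming space.

## Appendix A: Gaussian Quadratic Forms

**Lemma 6.** Let $\ell\asymp\sqrt n$ and

$$(U_n,\ell S_n)=\sum_{i\le n}\big(A_i(N_i^2-1)+B_iN_i\big),$$

where $U_n\in\mathbb R^p$ and the coefficient vectors satisfy $\max_i|A_i|=O(1)$.

(a) If $\operatorname{Cov}U_n\succeq cnI$, then every unit cube has $U_n$-probability $O(n^{-p/2})$.

(b) Suppose that $\sum_i|B_i|^2=O(n)$, and that the covariance of $(U_n/\ell,S_n)$ converges to that of a centered Gaussian vector $(U,S)$, where $U$ has a density $p_U$. Let $f(u,s)$ be continuous except where a coordinate of $u$ vanishes, with $|f|\le Ce^{-c|u|}$. If $u_n/\ell\to v$ and $s_n\to s$, then

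$$\ell^p\,\mathbb Ef(U_n-u_n,S_n+s_n)\to p_U(v)\int\mathbb E[f(u,S+s)\mid U=v]\,du.$$

If $|u_n|/\ell\to\infty$, the limit is $0$ for any $s_n$.

(c) Under (G), uniformly in $x$,

$$\mathbb P\big[\jmath>n\mathbb R_n+\sqrt{n\mathbb V_n}\,x\big]=Q(x)+\frac{\sum_iw_i^3}{6(n\mathbb V_n)^{3/2}}(x^2-1)\varphi(x)+o(n^{-1/2}).$$

(d) A polynomial of degree two in Gaussian variables deviates from its mean by more than $n^{0.1}$ standard deviations with probability $O(n^{-3})$.

*Proof.* For real $A,B$, the variable $A(N^2-1)+BN$ has variance $2A^2+B^2$, and

$$\log\mathbb Ee^{\mathrm i(A(N^2-1)+BN)}=-\mathrm iA-\tfrac12\log(1-2\mathrm iA)-\frac{B^2}{2(1-2\mathrm iA)}.$$

This equals $-\frac12(2A^2+B^2)(1+O(|A|))$. For bounded $A$, its real part is at most $-c(2A^2+B^2)$. Part (a) follows from Esseen's inequality.

For (b) we use the smoothing argument of [20, Ch. 10]. Let

$$\chi(u)=\prod_j\big(\operatorname{sinc}^2u_j+\operatorname{sinc}^2(u_j+1)\big),\qquad \operatorname{sinc}u=\frac{\sin u}u.$$

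Its Fourier transform is continuous with compact support, and $\chi\ge c\prod_j(1+u_j^2)^{-1}$. Consider the finite measures

$$\ell^p\chi(u)\,\mathbb P[U_n-u_n\in du,\ S_n+s_n\in ds].$$

Express their characteristic functions by Fourier inversion of $\chi$, and rescale the frequency $\theta$ by $\ell$. By the two estimates above, the integrands converge pointwise and are dominated by $Ce^{-c|\theta|^2}$. Lévy's theorem then gives weak convergence to the product of $\chi(u)du$ and $p_U(v)P_{S+s|U=v}$. Integrate the bounded, a.e. continuous function $f/\chi$. If $|u_n|/\ell\to\infty$, the total mass tends to zero by the Riemann–Lebesgue lemma.

For (c), the standardized $\jmath$ has log-characteristic function

$$-\frac{\theta^2}2+\frac{(\mathrm i\theta)^3\sum_iw_i^3}{6(n\mathbb V_n)^{3/2}}+O(\theta^4/n).$$

The characteristic function has modulus at most $(1+\theta^2/(n\mathbb V_n))^{-k/4}$. Fourier inversion gives the expansion.

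Part (d) follows from Markov's inequality and the equivalence of moments of Gaussian polynomials of bounded degree. ∎

## Appendix B: Proof of Lemma 2

For a closed convex set $K$, put $\Gamma(K)=\inf_\theta\mathbb E[1_K(g)e^{\langle\theta,g\rangle}]$. This is at most $\mathbb P[g\in K]$, and it equals $1$ for the whole space. By induction and rotation, it suffices to prove

$$\Gamma(K\cap\{g_1\le a\})\ge\Gamma(K)\Gamma(a).$$

Fix $\theta$ and $L>0$, and let

$$F(t)=\mathbb E\big[e^{-L\operatorname{dist}(g,K)+\langle\theta,g\rangle}\mid g_1=t\big].$$

This function is positive and finite, and it is log-concave by Prékopa's theorem. Also, $\mathbb E[F(N)e^{-uN}]\ge\Gamma(K)$ for every $u$. Put $G_u(t)=e^{ut}1\{t\le a\}$. We will find $u\ge0$ with

$$\mathbb E[F(N)1\{N\le a\}]\ge\mathbb E[F(N)e^{-uN}]\;\mathbb EG_u(N). \tag{17}$$

The right side is at least $\Gamma(K)\Gamma(a)$, so the claim follows on letting $L\to\infty$.

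If $F$ is nonincreasing, then $u=0$ works by Chebyshev's association inequality. Otherwise $\log F$ has a positive, possibly infinite, limiting slope at $-\infty$. For $u>0$, let $t_u=u^{-1}\log\mathbb EG_u(N)<a$. Then $t_u\to-\infty$ as $u\to0$, and $t_u\to a$ as $u\to\infty$.

The slope of the chord of $\log F$ over $[t_u,a]$ is continuous in $u$. It exceeds $u$ for small $u$, and it stays bounded for large $u$. So it equals $u$ for some $u>0$. For this $u$, the log-concave function $F(t)e^{-ut}$ takes the same value $v$ at $t_u$ and at $a$. Both $F(t)e^{-ut}-v$ and $G_u(t)-\mathbb EG_u(N)$ are therefore nonnegative on $[t_u,a]$ and nonpositive outside it. Taking the expectation of their product gives (17).

Finally, the convex function $u\mapsto\log\mathbb EG_u(N)$ has value $\log\Phi(a)$ and slope $-\varphi(a)/\Phi(a)$ at $0$. For large $a$, its second derivative is at least $\frac12$ on $[0,1]$. Hence

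$$0\le\log\Phi(a)-\log\Gamma(a)\le(\varphi(a)/\Phi(a))^2=o(Q(a)).\qquad∎$$

## Appendix C: Proof of Lemma 3

As operators,

$$\mathsf C=I-1\otimes1+(1-\alpha)r\otimes r,\qquad \mathsf S=I-r^2-b\otimes b.$$

For $f\ne0$, we have $(\overline{fb})^2\le\bar b\,\overline{bf^2}<\overline{(1-r^2)f^2}$, so $\mathsf S(f)>0$.

For any $f$, $\det(I-1\otimes1+f\otimes f)=(\bar f)^2$. In particular, $\det\mathsf C=(1-\alpha)\bar r^2$. If $\alpha<1$, then $\mathsf C$ is invertible and $\tau>0$. If $\alpha=1$, then $\mathsf C1=0$ and $\tau=0$. The case $\tau=1$ of the lemma is now immediate.

Let $\tau<1$. The operator $\mathsf C-\tau\mathsf S\succeq0$ is a finite-rank perturbation of multiplication by $1-\tau+\tau r^2\ge1-\tau$. If it were injective, it would be invertible, and $\tau$ could be increased. So it has a null vector $a$. This vector is a linear combination of $1$ and $r$ divided by $1-\tau+\tau r^2$, so it is bounded and continuous. Normalize it by $\mathsf S(a)=1$.

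If $\alpha<1$, then $\mathsf C^{-1}\mathsf Sa=a/\tau$, and the rank-one determinant formula gives $\det\mathsf C'=\det\mathsf C/\tau=\kappa$. If $\alpha=1$, then $a$ is constant and $\det\mathsf C'=(\overline{\mathsf Sa})^2=\mathsf S(1)=\kappa$. In both cases $\mathsf C'a=\mathsf Sa$, which gives the trace formula.

Finally, write $f=f_0+ta$ with $\langle f_0,\mathsf Sa\rangle=0$. Then $(\mathsf C'-\mathsf S)(f)=(\mathsf C-\mathsf S)(f_0)$. If this were negative, $\mathsf C-\mathsf S$ would be negative definite on the plane spanned by $f_0$ and $a$. That is impossible, because

$$\mathsf C-\mathsf S=r^2+b\otimes b+(1-\alpha)r\otimes r-1\otimes1$$

is nonnegative on the hyperplane $\bar f=0$. ∎

## Appendix D: Proof of Theorem 1(c)

Let each source letter be a pair $(A,B)$ of independent bits, with $\mathbb P[A=1]=\frac13$ and $B$ fair. Choose $\delta\in(0,\frac16)$ so that $(1-3\delta,\delta,\delta,\delta)$ has entropy $\log2$. Put $p(x|y)=1-3\delta$ if $x=y$, and $p(x|y)=\delta$ otherwise.

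The reproduction alphabet has four *ordinary* letters, copies of the source letters, with $\mathsf d(x,y)=-\log p(x|y)$. It also has *extra* letters $[a,j]$, for $a\in\{0,1\}$ and $j\ge1$. The letter $[a,j]$ has distortion $\log2+2^{-j}$ if $A=a$, and $j+3$ otherwise. Take $d=\log2$.

The sum $\sum_xe^{-\mathsf d(x,y)}$ equals $1$ for ordinary letters. For extra letters it equals $e^{-2^{-j}}+2e^{-j-3}<1$. Gibbs' inequality therefore gives $I(X;Y)\ge nH(A,B)-\mathbb E\rho$. Equality holds exactly when only ordinary letters are used and the backward channel is $p^{\otimes n}$. Since $p$ is invertible and every source letter has probability greater than $\delta$, there is exactly one such joint law. Its distortion per letter is $d$.

The rate-distortion function lies between the line $d'\mapsto H(A,B)-d'$ and the smooth rate-distortion function of the ordinary letters, and these touch at $d$. Hence $\lambda=1$, $\mathbb R_n=H(A)$ and $\jmath=-\sum_i\log P_A(A_i)$. Assumptions (i)–(iv) involve only the ordinary letters, and they hold.

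By Strassen's theorem [21], the sequence $(A_i)$ can be described with error probability at most $\epsilon$ using

$$nH(A)+\sqrt{n\mathbb V_n}\,z-\tfrac12\log n+O(1)$$

nats. Append the bit $B_1$. Reproduce the first letter by its ordinary copy, and letter $i\ge2$ by $[A_i,j]$, where $n2^{-j}\le\log(2-6\delta)$. Whenever the description is correct, the total distortion is at most $n\log2$. Thus $\Delta_n\le-\frac12\log n+O(1)$, and Theorem 1(a) gives equality. ∎
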